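# Tangent Bicharacteristics and a New Levi Condition for Weakly Hyperbolic Cauchy Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hyperbolic operators of any order near a manifold $\Sigma$ of double characteristics on which the Hamilton map has a Jordan block of size four. We prove that $C^\infty$-wellposedness requires a new inequality, which bounds a cubic invariant of the principal symbol by the margin in the Ivrii–Petkov–Hörmander condition. In particular, when the positive trace vanishes, bicharacteristics tangent to $\Sigma$ make the Cauchy problem ill-posed for all lower order terms. This was known only for special examples. Together with Nishitani's existence theorem, it characterizes wellposedness for the second order operators of this class with vanishing positive trace. We also show that the inequality is sufficient for a family of operators with positive trace, and we exhibit an SG operator with infinite loss of decay.

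## 1. Introduction

This paper concerns the Cauchy problem for operators with characteristics of variable multiplicity. Let

$$P=\sum_{j+|\alpha|\le m}a_{j\alpha}(t,x)D_t^jD_x^\alpha,\qquad a_{m0}=\pm1,\quad D=-i\partial,$$

have smooth coefficients near the origin of $\mathbb R^{1+d}$, and consider

$$Pu=g,\qquad u=0\ \text{ for } t<t_0. \tag{1.1}$$

We assume that the principal symbol $p(t,x,\tau,\xi)$ has only real roots in $\tau$.

Coriasco, Girardi and Uday Kiran [6], building on Yagdjian [17], solve second order problems of this kind on $\mathbb R^d$ with a finite loss of derivatives and decay. Their roots collide at $t=0$, at a rate prescribed by one function of $t$, and the lower order terms obey matching Levi conditions. We ask which conditions are needed when the roots meet on a submanifold of the phase space.

Let $\Sigma$ be the set of double characteristics. Near a given point of $\Sigma$, choose the sign of $P$ so that $\partial_\tau^2p<0$. The *Hamilton map* $F$ is one half of the linearization of the Hamilton field $H_p$. If $F$ has a nonzero real eigenvalue, the point is effectively hyperbolic and no Levi condition is needed, by theorems of Ivrii, Iwasaki and Nishitani (see [13]). Otherwise, Ivrii and Petkov [11] and Hörmander [8] proved that wellposedness requires the subprincipal symbol to satisfy

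$$\operatorname{Im}P_{\rm sub}=0,\qquad |P_{\rm sub}|\le \operatorname{Tr}^+F. \tag{1.2}$$

Here $\operatorname{Tr}^+F$ is the sum of the $\mu_j>0$ such that $i\mu_j$ is an eigenvalue of $F$.

The standard hypotheses are that $\Sigma$ is a manifold of constant symplectic rank on which $p$ vanishes exactly to second order. For second order operators, the strict form of (1.2) is then sufficient if $F$ has no Jordan block of size four [8, 10].

If such a block is present on $\Sigma$, there may be *tangent bicharacteristics*, that is, null bicharacteristics outside $\Sigma$ with a limit point in $\Sigma$. Following Bernardi and Bove [2], choose a real function $S$ vanishing on $\Sigma$ such that

$$H_S\in\operatorname{Ker}F^2\cap\operatorname{Im}F^2,\qquad X:=FH_S\ne0\qquad\text{on }\Sigma. \tag{1.3}$$

The vector field $X$ is tangent to $\Sigma$. Locally, there are no tangent bicharacteristics if and only if $H_S^3p=0$ on $\Sigma$ ([12] and [13, Ch. 3]). In their absence, Nishitani proved wellposedness for second order operators if (1.2) is strict, or if $\operatorname{Tr}^+F=P_{\rm sub}=0$ on $\Sigma$ [13, Ch. 5].

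In the other direction, Bernardi and Nishitani [3] discovered that the problem for

$$-D_t^2+2x_1D_tD_2+D_1^2+x_1^3D_2^2 \tag{1.4}$$

is ill-posed, although (1.2) holds. Further examples are in [13, Ch. 6], and changes of spectral type are studied in [4, 5]. The optimality of the Gevrey thresholds in [14] also rests on models. To our knowledge, it has remained open whether tangent bicharacteristics cause ill-posedness for general operators.

We prove that they do when (1.2) is an equality, as a consequence of a quantitative statement. Put $\nu=P_{\rm sub}+\operatorname{Tr}^+F$. For analytic coefficients and any order $m$, wellposedness implies

$$r\,|H_S^3p(\rho)|\le C\max_{|s|\le r}\nu(e^{sX}\rho),\qquad 0<r\le r_0, \tag{1.5}$$

locally uniformly for $\rho\in\Sigma$. For smooth coefficients the same holds with the maximum raised to any power less than one (Theorem 6.1).

If $\operatorname{Tr}^+F=0$, as always happens when $\Sigma$ has codimension three, this is a condition on the principal symbol alone. For $m=2$ we obtain that **the problem is wellposed if and only if $P_{\rm sub}=0$ on $\Sigma$ and there are no tangent bicharacteristics** (Theorem 6.2).

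For positive trace we do not prove the converse of (1.5) in general. We prove it for a family containing two arbitrary analytic functions (Theorem 6.5). The preprint [1] states that (1.4), with a harmonic oscillator added, is not locally solvable in Gevrey classes of order greater than six. For the operator (6.1) with $c=\nu=1$, Theorem 6.5 gives the opposite conclusion. We have not examined the argument of [1] and do not use it.

The strategy of violating an a priori estimate after a symplectic dilation comes from [8, 11]. The instability of the model comes from [3], and the projection on a ground state is the classical device of Grushin and Sjöstrand. Our contribution is a normal form and a choice of scales that carry this instability over to general operators, uniformly as $H_S^3p$ and $\nu$ tend to zero.

Section 2 gives the assumptions and the a priori estimates. Section 3 establishes the normal form, and Section 4 treats the model operator. Approximate solutions are built in Section 5. The main theorems, and an example in the setting of [6], are in Section 6. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the small parameters.

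## 2. Formulation of the hyperbolic Cauchy problem

### 2.1. Wellposedness and a priori estimates

We use the definition in [13].

**Definition 2.1.** The Cauchy problem is *wellposed* near the origin if there are a neighbourhood $\Omega$ of the origin and $t_*>0$ with the following property. For $|t_0|\le t_*$ and $g\in C_0^\infty(\Omega)$ vanishing for $t<t_0$, problem (1.1) has a unique solution in $H^\infty(\Omega)$.

It is convenient to allow families $P_h$, $0<h\le h_0$, which are polynomials of fixed degree in $hD_t,hD_x$ with coefficients bounded in $C^\infty$. We write their semiclassical Weyl symbols as

$$a=p+hb+O(h^2).$$

For $P_h=h^mP$ we have $b=P_{\rm sub}$. We denote Weyl quantization by $\operatorname{Op}_h$, and the Sobolev spaces defined with $hD$ by $H_h^n$.

We say that $P_h$ *satisfies* (E) on a compact set $K$ if, for some $N_0$,

$$\|u\|_{L^2(t<t_1)}\lesssim h^{-N_0}\|P_hu\|_{H^{N_0}(t<t_1)},\qquad u\in C_0^\infty(K),\ t_1\in\mathbb R. \tag{E}$$

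**Lemma 2.2.** *If the Cauchy problem for $P$ is wellposed, then $h^mP$ satisfies* (E) *on a neighbourhood of the origin.*

*Proof.* Take compact neighbourhoods $K\Subset K'\subset\Omega\cap\{|t|<t_*\}$, and let $G$ be the solution operator for $t_0=-t_*$. The closed graph theorem gives $\|Gg\|_{L^2(K)}\lesssim\|g\|_{H^{N_0}}$ on $C_0^\infty(K')$.

By uniqueness, $u=GPu$, and $Gg$ vanishes for $t<t_1$ whenever $g$ does. It remains to take for $g$ a Seeley extension of $Pu|_{t<t_1}$, multiplied by a fixed cutoff. ∎

**Lemma 2.3.** *Assume* (E). *Let $\varphi(t)$ be a real quadratic polynomial with $\varphi''>0$ and $|\varphi'|+\varphi''\lesssim h^{-1}$ on $K$. Put $P_\varphi=e^{-\varphi}P_he^{\varphi}$. If $v\in C_0^\infty(K)$ is supported where $\varphi'>0$, then*

$$\|v\|\lesssim h^{-2N_0}\|P_\varphi v\|_{H_h^{N_0}}. \tag{2.1}$$

*Proof.* Square (E) for $u=e^\varphi v$, and integrate against $2\varphi'(t_1)e^{-2\varphi(t_1)}dt_1$ over $\{\varphi'>0\}$. This gives

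$$\|v\|\lesssim h^{-N_0}\sum_{|\alpha|\le N_0}\|e^{-\varphi}D^\alpha e^{\varphi}P_\varphi v\|,$$

and (2.1) follows. ∎

### 2.2. Assumptions on the principal symbol

Let $p$ be real, let $\Sigma=\{p=0,\ dp=0\}$, and fix $\rho_0\in\Sigma$. Near $\rho_0$ we assume the following.

* **(A1)** $\Sigma$ is a manifold. On $\Sigma$, the Hessian of $p$ has rank $\operatorname{codim}\Sigma$ and exactly one negative eigenvalue, and $\partial_\tau^2p<0$.
* **(A2)** The symplectic form has constant rank on $T\Sigma$.
* **(A3)** $\operatorname{Ker}F^2\cap\operatorname{Im}F^2\neq\{0\}$ at $\rho_0$.

At a double root of a hyperbolic symbol, the sign conditions in (A1) hold after replacing $P$ by $-P$ if necessary [8]. Condition (A3) means that $F$ has a Jordan block of size four. We say that $\Sigma$ is *of Jordan type* if it holds at every point under consideration.

## 3. Normal form of the principal symbol

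In this section and in Section 5, the letters $x_0,x_1,\dots$ denote new coordinates on the phase space, and $t$ is a function of them.

**Proposition 3.1.** *Assume* (A1)–(A3). *There are symplectic coordinates $(x_0,\xi_0;x_1,\xi_1;y,\eta;z;w)$ near $\rho_0$, with $z$ and $w$ consisting of conjugate pairs, such that*

$$\Sigma=\{\zeta=0\},\qquad\zeta=(\xi_0,\eta,x_1,\xi_1,z),\qquad\partial_{x_0}t>0,$$

$$p=2x_1\xi_0+\xi_1^2+\theta x_1^2+q(\xi_0,\eta)+\sum_{j,k}B_{jk}\bar Z_jZ_k+O(|\zeta|^3). \tag{3.1}$$

*Here $Z_j$ is the position plus $i$ times the momentum in the $j$-th pair of $z$, the matrix $B$ is Hermitian and positive definite, and $q$ is a quadratic form. The function $\theta$ and the coefficients of $B$ and $q$ depend on $(x_0,y,w)$, and $\theta(\rho_0)=0$. If $p$ is analytic, so are the coordinates.*

Some groups of variables may be absent.

*Proof.* The quadratic part $Q$ of $p$ is a nondegenerate form with one negative direction on the normal bundle of $\Sigma$. The conormal bundle carries the Poisson bracket, whose radical $\mathcal K$ is a subbundle by (A2). The annihilator of $\mathcal K$ in the normal bundle is the symplectic bundle

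$$\mathcal E=(\operatorname{Im}F+T\Sigma)/T\Sigma.$$

A vector $v\in\operatorname{Im}F$ is $Q$-orthogonal to $\operatorname{Im}F$ exactly when $F^2v=0$. Since $\operatorname{Ker}F=T\Sigma$, condition (A3) says that $Q|_{\mathcal E}$ is degenerate at $\rho_0$.

A degenerate restriction of $Q$ is nonnegative and has a one-dimensional radical. By the classification of nonnegative quadratic forms [9, §21.5], the Hamilton map of $Q|_{\mathcal E}$ has a two-dimensional generalized kernel at $\rho_0$. Spectral projections therefore give a smooth splitting $\mathcal E=\mathcal E_0\oplus\mathcal E_1$, orthogonal for $Q$ and for the symplectic form, with $\dim\mathcal E_0=2$ and $Q>0$ on $\mathcal E_1$.

On $\mathcal E_0$, completing a square gives $Q=\xi_1^2+\theta x_1^2$ with $\{\xi_1,x_1\}=1$. On $\mathcal E_1$, the polar decomposition of the Hamilton map gives a smooth compatible complex structure that preserves $Q$. In a unitary frame, $Q=\sum B_{jk}\bar Z_jZ_k$.

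Extend $x_1,\xi_1,z$ to linear forms on the normal bundle. By adding sections of $\mathcal K$ to $\xi_1$ and $z$, we remove their cross terms with $\mathcal K$. The remaining cross term is $2x_1\xi_0$, for a section $\xi_0$ of $\mathcal K$.

At $\rho_0$ we have $\xi_0\neq0$, because $Q$ is nondegenerate. The restriction of $Q$ to $\{\xi_0=0\}$ is degenerate there, hence nonnegative. Since $Q(H_t)<0$, it follows that $\{\xi_0,t\}\ne0$. Changing the signs of $\xi_0,x_1,\xi_1$ if necessary, we make this bracket positive.

Regard these linear forms as differentials of functions vanishing on $\Sigma$. Choose coordinates $(x_0,y,w)$ on $\Sigma$ in which the restricted symplectic form is the standard form in $w$ and $H_{\xi_0}=\partial_{x_0}$. Choose $\eta_j$ in $\mathcal K$ with $H_{\eta_j}=\partial_{y_j}$ on $\Sigma$.

Now extend $x_0,y,w$ off $\Sigma$. Add combinations of $x_1,\xi_1,z$ so that their brackets with $x_1,\xi_1,z$ vanish on $\Sigma$. Then each $H_{w_j}$ is tangent to $\Sigma$, so the brackets among the $w_j$ are canonical there. Adding combinations of $\xi_0,\eta$, first to $w$ and then to $(x_0,y)$, removes the remaining unwanted brackets.

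The symplectic form now agrees, at each point of $\Sigma$, with the standard form of these coordinates. Their difference has a primitive which is $O(|\zeta|^2)$. The Moser–Weinstein argument [16] makes the coordinates symplectic by a change of size $O(|\zeta|^2)$, which preserves (3.1). Every step preserves analyticity. ∎

We define three functions on $\Sigma$:

$$c=\tfrac16\partial_{x_1}^3p,\qquad \nu=b+\operatorname{tr}B,\qquad \mathfrak n=|\nu|+|\theta|^{1/2}+|d\theta|. \tag{3.2}$$

**Lemma 3.2.** *If $\Sigma$ is of Jordan type, then $\theta=0$ and $\operatorname{tr}B=\operatorname{Tr}^+F$. For every $S$ satisfying* (1.3) *there is a nonvanishing function $e$ such that $X=e\,\partial_{x_0}$ and $H_S^3p=6e^3c$ on $\Sigma$.*

*Proof.* The form $Q|_{\mathcal E}$ is degenerate everywhere, so $\theta=0$. From (3.1) we read off that $\operatorname{Tr}^+F=\operatorname{tr}B$, that $F\partial_{x_1}=\partial_{x_0}$, and that $\operatorname{Ker}F^2\cap\operatorname{Im}F^2$ is spanned by $\partial_{x_0},\partial_{x_1}$. Hence

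$$S=eS_1,\qquad S_1=\xi_1+f\xi_0+O(|\zeta|^2).$$

Along an integral curve of $H_{S_1}$ starting on $\Sigma$ we have $x_1=s+O(s^2)$ and $\xi_1,\eta,z=O(s^2)$. Also $\dot\xi_0=O(|\xi_0|+s^2)$, so $\xi_0=O(s^3)$. Thus $p=cs^3+O(s^4)$. The integral curve of $H_S$ is the same curve, traversed with speed $e$. ∎

## 4. The model operator

For either choice of sign, put

$$M(\lambda)=D_x^2\pm x^3+2\lambda x,\qquad x\in\mathbb R.$$

Non-real eigenvalues of this pencil were obtained in [3] from the zeros of a Stokes multiplier. We give a direct proof by matching Weyl functions, together with the solvability statement that we need.

**Proposition 4.1.** *There are $\lambda_0$ with $\operatorname{Im}\lambda_0<0$ and $0\ne\phi\in\mathscr S(\mathbb R)$ such that $M(\lambda_0)\phi=0$. Near $\lambda_0$ there is a holomorphic family $R(\lambda)$ of continuous operators on $\mathscr S(\mathbb R)$ with $M(\lambda)R(\lambda)=(\lambda-\lambda_0)^{k_0}$ for some integer $k_0$.*

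*Proof.* By reflection and complex conjugation, it suffices to study $u''=(x^3+\beta x)u$ for $\operatorname{Im}\beta>0$. By Sibuya [15], there are solutions $u_\pm$, entire in $\beta$, with

$$u_+\sim x^{-3/4}e^{-\frac25x^{5/2}-\beta x^{1/2}}\ \ (x\to+\infty),\qquad u_-\sim|x|^{-3/4}e^{i(\frac25|x|^{5/2}+\beta|x|^{1/2})}\ \ (x\to-\infty).$$

These relations may be differentiated and are locally uniform in $\beta$. At each end there is a second solution with the opposite exponent.

Put $m_\pm=u_\pm'(0)/u_\pm(0)$. The identity

$$(\operatorname{Im}u'\bar u)'=x|u|^2\operatorname{Im}\beta$$

shows that both $m_\pm$ map the upper half-plane holomorphically into the lower one. For real $\beta$ it gives $\operatorname{Im}u_-'\bar u_-=-1$, so $m_-$ is finite and $\operatorname{Im}m_-<0$.

On the real axis $m_+$ is real, apart from simple poles with positive residues. These poles are the Dirichlet eigenvalues on $(0,\infty)$. We have $Lx-x^3\gtrsim L^{3/2}$ on $[\sqrt L/4,\sqrt L/2]$. By Sturm's theorems, for large $L$ there are at least $C^{-1}L^{5/4}$ poles in $[-L,0]$.

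Suppose that $f=m_+-m_-$ has no zero in the upper half-plane. Between the real poles $\operatorname{Im}f>0$, so $\arg f\in(2\pi k,2\pi k+\pi)$ for an integer $k$. Passing above a pole from right to left lowers $\arg f$ from $2\pi k$ to $2\pi k-\pi$, and hence lowers $k$ by one. Therefore

$$|\arg f(-L)|\gtrsim L^{5/4}\qquad\text{for large }L. \tag{4.1}$$

On the other hand, $m_\pm$ are of bounded type, and so is $f$. Since $f$ has no zeros, $\log f$ is a difference of two holomorphic functions with positive real part. Such functions belong to $H^{4/5}$ of the disc [7, Ch. 3]. Consequently

$$\int_{\mathbb R}\frac{|\arg f(\beta)|^{4/5}}{1+\beta^2}\,d\beta<\infty,$$

which contradicts (4.1). Thus the Wronskian $W$ of $u_\pm$ has a zero in the upper half-plane. At that zero $u_+$ is a multiple of $u_-$, and so belongs to $\mathscr S$.

The entire function $W$ has no real zeros, so its zeros have finite order. Put $\varrho(x)=|x|^{1/2}\operatorname{sgn}x$. The asymptotics give

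$$|u_-(x)u_+(x')|\le Ce^{-(\varrho(x')-\varrho(x))/C},\qquad x\le x',$$

locally uniformly for $\operatorname{Im}\beta>0$. Hence $W$ times the Green operator preserves rapid decay. By the differential equation it preserves $\mathscr S$, and it is holomorphic in $\beta$. This provides $R$. ∎

Let $\mathcal P_n$ denote the polynomials of degree at most $n$ in a variable $s$, with coefficients in the Schwartz space of $x$ and of any further variables.

**Corollary 4.2.** *The operator $M(\lambda_0+D_s)$ has a continuous right inverse $\mathcal P_n\to\mathcal P_{n+k_0}$.*

*Proof.* Given $f$, integrate to find $f_1$ with $D_s^{k_0}f_1=f$. Take $R(\lambda_0+D_s)f_1$, which is a finite sum by the Taylor series of $R$. ∎

## 5. Construction of approximate solutions

This section proves the following statement, in which the spectral type is allowed to change. Put

$$\mathfrak N(\rho,r)=\max_{|s|\le r}\mathfrak n(e^{s\partial_{x_0}}\rho).$$

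**Proposition 5.1.** *Assume* (A1)–(A3), *and assume* (E) *on a neighbourhood $K$ of the base point of $\rho_0$. There are a compact neighbourhood $\Sigma_0\subset\Sigma$ of $\rho_0$ and $r_0\in(0,1]$ such that, for every $\alpha\in(0,1)$,*

$$r|c(\rho)|\le C_\alpha\,\mathfrak N(\rho,r)^{1-\alpha},\qquad\rho\in\Sigma_0,\ 0<r\le r_0. \tag{5.1}$$

*If $p$ and $b$ are analytic, one may take $\alpha=0$.*

We take $\Sigma_0$ to be a small coordinate ball and $r_0$ small. All the arcs involved then lie in a compact subset $\Sigma_1$ of the coordinate patch, over the interior of $K$.

### 5.1. Choice of the scales

Suppose that (5.1) fails for some $\alpha\in(0,1)$. For every integer $n\ge1$ there are then $\rho,r$ with

$$r|c(\rho)|>n\,\mathfrak N(\rho,r)^{1-\alpha},\qquad |c|\le2|c(\rho)|\ \text{ on the arc of radius }r\text{ about }\rho. \tag{5.2}$$

To obtain the second property, start with $2n$ in place of $n$. Move the centre to a point where $(r-|s|)|c(e^{s\partial_{x_0}}\rho)|$ is largest, and take $(r-|s|)/2$ as the new radius.

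We suppress the index $n$ and define

$$\ell=\frac{r|c(\rho)|}{n},\qquad\varepsilon=\ell^{\alpha/4},\qquad\mu=\ell\varepsilon^2,\qquad T=\frac{\mu}{|c(\rho)|},\qquad h=\mu^3T^2.$$

Then $\varepsilon\to0$, and for a fixed integer $L$,

$$\mu\lesssim T\le r\varepsilon^2,\qquad\mathfrak N(\rho,r)\le\varepsilon^2\mu,\qquad\varepsilon^L\lesssim h\mu. \tag{5.3}$$

For a smooth function on $[-l,l]$ and $k<N$, Taylor's formula gives

$$l^k|f^{(k)}(0)|\le C_N\big(\max|f|+l^N\max|f^{(N)}|\big).$$

Apply this with $l=T/\varepsilon\le r\varepsilon$, and with $N$ so large that $\varepsilon^N\le\mu^3$. At $\rho$ we obtain, for every $k\ge0$,

$$\begin{gathered}|(T\partial_{x_0})^{k+1}c|\lesssim\varepsilon|c(\rho)|,\qquad|(T\partial_{x_0})^k\nu|\lesssim\varepsilon\mu,\\ |(T\partial_{x_0})^k\theta|\lesssim\varepsilon\mu^2,\qquad|(T\partial_{x_0})^kd\theta|\lesssim\varepsilon\mu.\end{gathered} \tag{5.4}$$

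Choose the sign in $M$ to be that of $c(\rho)$, and write $\lambda_0=\sigma_0-i\gamma$ with $\gamma>0$. Put

$$L_1=L+1+k_0,\qquad\delta=\varepsilon^{1/L_1},\qquad\kappa=\partial_{x_0}t(\rho).$$

The weight will be

$$\varphi(t)=\gamma\hat s+\tfrac12\delta\hat s^2,\qquad\hat s=\frac{t-t(\rho)}{\kappa T}.$$

Since $h/T^2=\mu^3$, it satisfies the bounds in Lemma 2.3. We shall contradict (2.1). Note that $h$ and $\delta$ lie between fixed positive powers of $\varepsilon$.

### 5.2. The rescaled operator

Since $\varphi$ is quadratic, the Weyl symbol $a_\varphi$ of $P_\varphi$ is obtained from $a$ by replacing $\tau$ with $\tau-ih\varphi'(t)$. It is locally bounded in $C^\infty$.

Let $\chi$ be the coordinate map of Proposition 3.1. By Egorov's theorem [18, Ch. 11], there are unitary operators $U_h$ such that

$$U_h^*\operatorname{Op}_h(f)U_h=\operatorname{Op}_h(f\circ\chi+h^2f_1).$$

Here $f_1$ is bounded in $\mathscr S$ whenever $f$ is bounded in $C_0^\infty$ of the patch. The error is of order $h^2$ because $\chi$ is locally an affine symplectic map composed with a Hamiltonian flow, and Weyl commutators have no second order term.

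Fix a cutoff $\psi$ in the patch, equal to one near $\Sigma_1$. The symbol $\tilde a$ of $U_h^*\operatorname{Op}_h(\psi a_\varphi)U_h$ is bounded with all its derivatives. Near $\Sigma_1$,

$$\tilde a=p+hb-ih\varphi'H_pt+(h\varphi')^2f_2+h^2\varphi'f_3+h^2f_4, \tag{5.5}$$

with the $f_j$ bounded in $C^\infty$.

Translate $\rho$ to the origin and introduce $Y=(s,\sigma,x,\xi,y',\eta',z',w')$ by

$$\begin{gathered}x_0=Ts,\qquad\xi_0=\mu^3T\sigma,\qquad x_1=\mu Tx,\qquad\xi_1=\mu^2T\xi,\\ y=\varepsilon^{-1}\mu Ty',\qquad\eta=\varepsilon\mu^2T\eta',\qquad(z,w)=\mu^{3/2}T(z',w').\end{gathered}$$

The factors of each conjugate pair have product $h$. A unitary dilation therefore turns $(h\mu)^{-1}\operatorname{Op}_h(\tilde a)$ into $\mathcal A=\operatorname{Op}_1(A)$, where $A(Y)=\tilde a/(h\mu)$.

All the factors are at most $T\le\varepsilon$. By (5.3), the Taylor coefficients of $A$ of degree $j$ are $O(\varepsilon^{j-L})$. The remainder $A^{(j)}$ after the terms of degree less than $j$ satisfies

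$$|\partial_Y^\beta A^{(j)}|\le C_{j\beta}\,\varepsilon^{j-L}\langle Y\rangle^j. \tag{5.6}$$

Call a function of $Y$ *small* if each of its Taylor coefficients at $0$ is $O(\varepsilon)$.

**Lemma 5.2.** *Near $Y=0$,*

$$A=2x(\sigma-i\gamma-i\delta s)+\xi^2\pm x^3+\mu^{-1}\sum_{j,k}B_{jk}(\bar Z_j'Z_k'-\delta_{jk})+\mu^{-1/2}x^2\,\omega\cdot z'+A'.$$

*Here $\delta_{jk}$ is the Kronecker symbol, $B$ and $\omega$ depend only on $(s,y',w')$, and $B-B(\rho)$, $\omega$ and $A'$ are small.*

*Proof.* We divide each term of (3.1) and (5.5) by $h\mu=\mu^4T^2$. A derivative in $y'$ or $w'$ produces a factor at most $\mu T/\varepsilon$.

1. The terms $2x_1\xi_0+\xi_1^2$ give $2x\sigma+\xi^2$. The contribution of $q$ is small.
2. The term $cx_1^3$ gives $x^3c/|c(\rho)|$. Its difference from $\pm x^3$ is small, by (5.4) and because $\mu T/(\varepsilon|c(\rho)|)=T^2/\varepsilon$.
3. Write $b=\nu-\operatorname{tr}B+O(|\zeta|)$. The trace and the last quadratic term in (3.1) give the stated sum. The term $hO(|\zeta|)$ has coefficients $O(T)$. The function $\nu/\mu$ is small, by (5.4) and because $T/\varepsilon\le\varepsilon$.
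4. The term $\theta x_1^2$ gives $x^2\theta/\mu^2$. Coefficients with at most one derivative in $(y',w')$ are $O(\varepsilon)$ by (5.4). The others are $O(T^2/\varepsilon^2)$.
5. The monomials $x_1^2z_j$ have size $\mu^{7/2}T^3$. They give the term in $\omega$, and the coefficients of $\omega$ are $O(T)$. Every other monomial of degree at least three in $\zeta$, apart from $x_1^3$, has size at most $\mu^4T^3$.
6. The function $\hat s-s$ is small. The function $H_pt$ vanishes on $\Sigma$, and $\partial_{x_1}H_pt(\rho)=2\kappa+O(|\theta(\rho)|)$. Since $\mu^{1/2}\lesssim\varepsilon$, the difference $H_pt/(\mu T)-2\kappa x$ is small. Thus $-ih\varphi'H_pt$ gives $-2i(\gamma+\delta s)x$ plus a small function.
7. The last three terms of (5.5) have coefficients $O(h/(\mu T^2))=O(\mu^2)$. ∎

### 5.3. Construction of the amplitudes

Let $\Pi$ be the orthogonal projection on the standard Gaussian in the variables belonging to $z'$, with $\Pi=1$ if there are none. The operators $\mathsf Z_j=\operatorname{Op}_1(Z_j')$ annihilate this Gaussian, and

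$$\operatorname{Op}_1(\bar Z_j'Z_k'-\delta_{jk})=\mathsf Z_j^*\mathsf Z_k.$$

Put

$$\mathcal D=\Pi+\mu^{1/2}(1-\Pi),\qquad\mathcal B=\sum B_{jk}(\rho)\mathsf Z_j^*\mathsf Z_k,\qquad g(s)=\delta^{1/4}e^{i\sigma_0s-\delta s^2/2}.$$

The operator $\mathcal D$ removes the negative powers of $\mu$ in Lemma 5.2. Indeed, $\mu^{-1}\mathcal D\mathsf Z_j^*\mathsf Z_k\mathcal D=\mathsf Z_j^*\mathsf Z_k$. Also $\mu^{-1/2}\mathcal D\operatorname{Op}_1(z')\mathcal D$ is uniformly bounded on $\mathscr S$, because $\Pi\operatorname{Op}_1(z')\Pi=0$.

The factor $g$ absorbs the weight, since

$$g^{-1}(D_s-i\gamma-i\delta s)g=\lambda_0+D_s.$$

Consequently, for every $N\ge3$,

$$g^{-1}\mathcal D\operatorname{Op}_1(A-A^{(L+N)})\mathcal Dg=\mathcal A_0+\sum_{j=1}^{N-1}\varepsilon^j\mathcal A_j,\qquad\mathcal A_0=\Pi M(\lambda_0+D_s)+\mathcal B.$$

Here $\varepsilon\mathcal A_1$ collects the remaining Taylor terms of degree at most $L+1$. For $j\ge2$, the operator $\varepsilon^j\mathcal A_j$ comes from the terms of degree $L+j$. Thus $\mathcal A_j$ is uniformly bounded from $\mathcal P_k$ to $\mathcal P_{k+L+j}$.

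The operator $\mathcal B+\Pi$ has a uniform positive lower bound and commutes with the standard harmonic oscillator. It is therefore uniformly invertible on $\mathscr S$. With Corollary 4.2, this gives a uniformly bounded right inverse $\mathcal P_k\to\mathcal P_{k+k_0}$ of $\mathcal A_0$.

Let $u_0\in\mathcal P_0$ be the product of $\phi(x)$ and standard Gaussians in the variables other than $s$ and $x$. Then $\mathcal A_0u_0=0$. Solve successively

$$\mathcal A_0u_k=-\sum_{j=1}^k\mathcal A_ju_{k-j}.$$

By induction, $u_k$ is bounded in $\mathcal P_{L_1k}$. Define

$$v=\mathcal Dg\sum_{k<N}\varepsilon^ku_k.$$

We have $\|s^jg\|\lesssim\delta^{-j/2}$ and $\varepsilon^k\delta^{-L_1k/2}=\varepsilon^{k/2}$. Hence

$$\|v\|\gtrsim1,\qquad\|\operatorname{Op}_1(Y^\beta)v\|\lesssim\delta^{-|\beta|/2}. \tag{5.7}$$

It follows that $\|\operatorname{Op}_1(f)v\|\lesssim\delta^{-j/2}$ whenever $f$ and all its derivatives are $O(\langle Y\rangle^j)$.

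In $\mathcal D\mathcal Av$ there remain the terms $\varepsilon^{j+k}g\mathcal A_ju_k$ with $j+k\ge N$, and the Taylor remainder. The former are $O(\varepsilon^{N/2})$. By (5.6), the latter is $O(\varepsilon^N\delta^{-(L+N)/2})=O(\varepsilon^{N/2})$. Since $\|\mathcal D^{-1}\|\le\mu^{-1/2}$, we conclude that

$$\|h\mu\,\mathcal Av\|\lesssim\varepsilon^{N/2}. \tag{5.8}$$

### 5.4. Return to the original variables

Let $v_1$ be the image of $v$ under the dilation, the translation and $U_h$.

Consider a symbol with bounded derivatives that vanishes near $\Sigma_1$. After rescaling, it and its derivatives are $O(\varepsilon^j\langle Y\rangle^j)$ for every $j$. By (5.7) and Egorov's theorem, $v_1$ is therefore microlocalized in $\Sigma_1$, modulo $O(h^\infty)$.

Choose $\psi_0\in C_0^\infty(K)$ equal to one near the projection of $\Sigma_1$, and put $v_2=\psi_0\operatorname{Op}_h(\psi)v_1$. Then $v_2=v_1+O(h^\infty)$ in $L^2$, and $v_2$ is bounded in every $H_h^j$. By the symbolic calculus and (5.8),

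$$P_\varphi v_2=\psi_0\operatorname{Op}_h(\psi)\operatorname{Op}_h(\psi a_\varphi)v_1+O(h^\infty)=O(\varepsilon^{N/2})\quad\text{in }H_h^{N_0}.$$

It remains to localize where $\varphi'>0$. After conjugation and rescaling, the symbol of $\operatorname{Op}_h(\psi\hat s)$ and its derivatives are $O(\langle Y\rangle)$, since all scale factors are at most $T$. Hence (5.7) gives

$$\|\hat s^jv_2\|\lesssim\delta^{-j/2}\quad\text{for all }j.$$

Take $\psi_1\in C_0^\infty(-\gamma,\gamma)$ equal to one near $0$, and put $v_3=\psi_1(\delta\hat s)v_2$. Then $\|v_3-v_2\|\lesssim\delta^{j/2}$ for every $j$. Since $h\delta/T\le1$, this difference is also bounded in every $H_h^j$. By interpolation it is $O(h^\infty)$ in all these spaces.

Lemma 2.3 applies to $v_3$ and gives $1\lesssim h^{-2N_0}\varepsilon^{N/2}$. For $N$ large and fixed, this is false as $n\to\infty$. We have proved (5.1).

Finally, suppose that $p$ and $b$ are analytic. The function

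$$\Phi(u)=\sup\{r|c(\rho)|:\ \rho\in\Sigma_0,\ 0\le r\le r_0,\ \mathfrak N(\rho,r)\le u\},$$

with $\sup\emptyset=0$, is bounded and subanalytic. Near $u=0$ it either vanishes or is asymptotic to $Cu^\beta$ with $C>0$. Since (5.1) holds for every $\alpha>0$, we must have $\beta\ge1$. Thus $\Phi(u)\lesssim u$, and Proposition 5.1 is proved. ∎

## 6. Wellposedness of the Cauchy problem

We now return to the operator $P$ and to double characteristics over the origin.

**Theorem 6.1** (Levi condition for the cubic invariant). *Let $P$ be hyperbolic of any order. Assume* (A1), (A2), *and that $\Sigma$ is of Jordan type near $\rho_0$. Let $S,X$ be as in* (1.3), *and put $\nu=P_{\rm sub}+\operatorname{Tr}^+F$. If the Cauchy problem is wellposed, then for $\rho\in\Sigma$ near $\rho_0$, small $r>0$ and every $\alpha\in(0,1)$,*

$$r\,|H_S^3p(\rho)|\le C_\alpha\Big(\max_{|s|\le r}\nu(e^{sX}\rho)\Big)^{1-\alpha}.$$

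*In particular, $H_S^3p$ vanishes wherever $\nu$ does. If the coefficients are analytic, then* (1.5) *holds.*

*Proof.* By (1.2), $\nu\ge0$. Apply Lemma 2.2, Proposition 5.1 and Lemma 3.2. Passing from $\partial_{x_0}$ to $X$ changes $r$ and $c$ only by bounded factors.

If $\nu(\rho)=0$, the maximum is $O(r^2)$ because $\nu\ge0$. Take $\alpha<1/2$ and let $r\to0$. ∎

**Theorem 6.2** (Operators with vanishing positive trace). *Assume* (A1), (A2), *and that $\Sigma$ is of Jordan type with $\operatorname{Tr}^+F=0$.*

*(i) Let $P$ have any order, and let these hypotheses hold near $\rho_0$. If $H_S^3p|_\Sigma$ does not vanish identically near $\rho_0$, then the Cauchy problem is ill-posed for every operator with principal symbol $p$.*

*(ii) Let $m=2$, and let these hypotheses hold at all double characteristics over a neighbourhood of the origin. Then the Cauchy problem is wellposed if and only if, over some neighbourhood of the origin, $P_{\rm sub}=0$ on $\Sigma$ and there are no tangent bicharacteristics.*

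*Proof.* If the problem is wellposed, then (1.2) gives $P_{\rm sub}=\nu=0$ on $\Sigma$. Theorem 6.1 then gives $H_S^3p=0$ on $\Sigma$ near $\rho_0$. This proves (i).

The necessity in (ii) follows by compactness of the cosphere and the characterization of tangent bicharacteristics recalled after (1.3). The sufficiency in (ii) is Nishitani's theorem [13, Ch. 5]. ∎

Proposition 5.1 also applies when the spectral type changes.

**Corollary 6.3.** *Assume* (A1)–(A3) *and $\operatorname{codim}\Sigma=3$, and that no point near $\rho_0$ is effectively hyperbolic. In the coordinates of Proposition 3.1, suppose that $c(\rho_0)\ne0$ and $\partial_{x_0}^2\theta(\rho_0)=0$. Then the Cauchy problem is ill-posed for all lower order terms.*

*Proof.* Here $z$ is absent, $\theta\ge0$ and $\operatorname{Tr}^+F=\sqrt\theta$. Nonnegativity gives $|d\theta|\lesssim\sqrt\theta$. Wellposedness would give $|\nu|\le\sqrt\theta$ by (1.2). Then $\mathfrak N(\rho_0,r)=O(r^{3/2})$, contradicting (5.1) for $\alpha<1/3$. ∎

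We next show that (1.5) is sharp. In the variables $(t,x_1,x_2,x_3,y)$, consider

$$P=-D_t^2+2x_1D_tD_3+D_1^2+c(y)x_1^3D_3^2+D_2^2+x_2^2D_3^2+(\nu(y)-1)D_3, \tag{6.1}$$

where $c,\nu$ are real-valued and analytic, and $0\le\nu\le1$. At the double characteristics with $\xi_3=1$ we have $\operatorname{Tr}^+F=1$, and we may take $S=\xi_1$. Then $X=\partial_t$, $H_S^3p=6c(y)$, and $P_{\rm sub}+\operatorname{Tr}^+F=\nu(y)$. Thus (1.5) reads $|c|\le C\nu$.

**Lemma 6.4.** *Let $\mathcal L=D_x^2+\tau x+V(x)$, where $\tau=\sigma-i\gamma$ and $V$ is real, bounded, and nonnegative on $[-3,3]$. There are absolute constants $C,\gamma_0$ such that $\|u\|\le C|\tau|\,\|\mathcal Lu\|$ for $\gamma\ge\gamma_0$ and $u\in\mathscr S(\mathbb R)$.*

*Proof.* By reflection and conjugation, assume $\sigma\ge0$. For $v$ supported in $[\frac12,3]$,

$$(\operatorname{Re}-\operatorname{Im})(\mathcal Lv,v)\ge\|v'\|^2+\tfrac12|\tau|\,\|v\|^2.$$

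Pairing $\mathcal Lu$ with $\psi^2u$, for a cutoff $\psi$ in this interval, gives

$$\|(\psi u)'\|^2+|\tau|\,\|\psi u\|^2\lesssim\|\mathcal Lu\|^2+\|\psi'u\|^2.$$

Iterating with nested cutoffs, we obtain

$$\|u\|_{H^1(1,2)}\lesssim J:=\|\mathcal Lu\|+|\tau|^{-2}\|u\|.$$

If $\sigma\le\gamma$, the same bound holds on $(-2,-1)$, by using $\operatorname{Re}+2\operatorname{Im}$.

Split $u$ by a partition of unity that varies only on $(1,2)$, and also on $(-2,-1)$ if $\sigma\le\gamma$. Each piece $v$ satisfies $\|\mathcal Lv\|\lesssim J$. If $v$ is supported in $x\ge1$ or in $x\le-1$, the imaginary part gives $\gamma\|v\|\le\|\mathcal Lv\|$. If $v$ is supported in $[-2,2]$, then

$$\operatorname{Im}(\bar\tau\mathcal Lv,v)\ge\gamma\|v'\|^2\gtrsim\gamma\|v\|^2.$$

There remains a piece supported in $x\le2$ when $\sigma>\gamma$. Choose $0\le\psi\le1$, equal to $0$ for $x\le-2$ and to $1$ for $x\ge-1$, with $\psi'^2\lesssim1-\psi^2$. Then

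$$\frac\sigma\gamma\operatorname{Im}(\mathcal Lv,v)+\operatorname{Re}(\mathcal Lv,\psi^2v)=\|(\psi v)'\|^2+\int\big(\psi^2V+\sigma|x|(1-\psi^2)-\psi'^2\big)|v|^2\gtrsim\|v\|^2.$$

Altogether $\|u\|\lesssim|\tau|\gamma^{-1}J$, and the last term of $J$ is absorbed. ∎

**Theorem 6.5** (Sharpness). *The Cauchy problem for* (6.1) *is wellposed near the origin if and only if $|c(y)|\le C\nu(y)$ near $y=0$.*

*Proof.* Necessity is Theorem 6.1.

For sufficiency, replace $x_1^3$ by a cutoff version $k(x_1)$ with $|k|\le|x_1|^3$ and $|ck|\le x_1^2/4$. Take the Fourier–Laplace transform in $(t,x_3)$, with dual variables $\tau=\sigma-i\gamma$ and $\lambda\ne0$. Expand in eigenfunctions of $D_2^2+\lambda^2x_2^2$. With $x'=x_1-\sigma/\lambda$, we obtain the operators

$$\mathcal L_0=D_{x'}^2+2\lambda\tau x'+V,\qquad V=|\tau|^2+E+\lambda^2c\,k(x_1),\qquad E\ge\nu|\lambda|.$$

If $|\lambda|\le1$ and $\gamma$ is large, then $V\ge1$ and $\operatorname{Im}(\bar\tau\mathcal L_0u,u)\ge\gamma\|u\|^2$.

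If $|\lambda|>1$, put $l=\beta|\lambda|^{-1/3}$, with $\beta$ small and fixed. Then $V\ge0$ for $|x'|\le3l$:

* If $|\sigma/\lambda|\ge3l$, then $|x_1|\le2|\sigma/\lambda|$, so $\lambda^2|ck|\le\sigma^2$.
* Otherwise $|x_1|\le6l$, so $\lambda^2|ck|\le216\,C\beta^3\nu|\lambda|\le E$.

The substitution $x'=lx\operatorname{sgn}\lambda$ turns $l^2\mathcal L_0$ into the operator of Lemma 6.4, with parameter $2\beta^3\tau$.

Thus $\|u\|\lesssim|\tau|\,\|\mathcal L_0u\|$ for all large $\gamma$, uniformly in the other parameters. The operator $\mathcal L_0$ is a bounded perturbation of a complex Airy operator, and its adjoint is its complex conjugate. It is therefore invertible, with inverse holomorphic in $\tau$ and of norm $O(|\tau|)$. Derivatives of the inverse in $y$ have polynomial bounds in $(\tau,\lambda)$.

Inverting the transforms gives a solution of (1.1). Its support is correct by the Paley–Wiener theorem. All its derivatives in $(t,x_3,y)$ are locally in $L^2$, and the ellipticity of $D_1^2+D_2^2$ then gives smoothness in all variables. Uniqueness in a small truncated backward cone follows from Holmgren's theorem. ∎

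For instance, $c=\nu=y^2$ gives a wellposed problem. The choice $c=y$, $\nu=y^2$ does not, although at each of these double characteristics either (1.2) is strict or $H_S^3p=0$.

The obstruction can also lie at spatial infinity, where it destroys decay instead of regularity.

**Example 6.6.** On $\mathbb R\times\mathbb R^2$, consider

$$\mathsf L=\partial_t^2+(1+x_2^2)(D_1+t)^2+D_2^2+x_1^2\Big(1+\frac{x_1}{\sqrt{1+|x|^2}}\Big).$$

This operator has the form studied in [6], with analytic coefficients. Its spatial symbol is nonnegative and of SG order $(2,2)$, but does not satisfy the lower bound assumed there. It is strictly hyperbolic at every point, with speed $O(\langle x\rangle)$, so smooth data have unique global smooth solutions.

We claim that for every $T_0>0$ there is $g\in\mathscr S(\mathbb R^3)$, supported in $0\le t\le T_0$, whose solution with zero Cauchy data satisfies

$$\langle x\rangle^{-k}u\notin L^2((0,T_0)\times\mathbb R^2)\quad\text{for every }k.$$

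Otherwise, Baire's theorem gives $\|\langle x\rangle^{-k}u\|\lesssim\|\langle x\rangle^Ng\|_{H^N}$ for some $k,N$. Replace $x$ by $x/h$. The proof of Lemma 2.2 then gives (E) for $h^2\mathsf L$ near $t=T_0/2$, $x=(0,1)$.

In the canonical momenta $\tilde\tau=\tau+x_1$ and $\tilde\xi_1=\xi_1+t$, the symbol of $h^2\mathsf L$ is

$$-\tilde\tau^2+2x_1\tilde\tau+x_2^2\tilde\xi_1^2+\frac{x_1^3}{|x|}+O(h^2).$$

Here $\Sigma=\{\tilde\tau=x_1=\tilde\xi_1=0\}$ is of Jordan type, $\nu=0$, and $H_{\tilde\xi_1}^3p=6/|x_2|\ne0$. This contradicts Proposition 5.1.
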